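\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{problem}{Problem}

\begin{document}
\title{Carpenter's Theorem for projections of finite propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{diagonals of projections, Carpenter's Theorem, Pythagorean Theorem, finite propagation, banded matrices}
\subjclass[2020]{Primary: 47B15, Secondary: 42C15, 15B57}

\begin{abstract}
We characterize the diagonals of projections of finite propagation over an arbitrary metric space. If a sequence satisfies a transport form of Kadison's condition at scale $r$, then it is the diagonal of a real projection of propagation at most $4r$, and the constant $4$ is optimal. The converse holds up to an absolute constant. We also determine exactly the diagonals of block tridiagonal and of row-finite projections, and we obtain a sharp bandwidth bound.
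\end{abstract}

\maketitle

\section{Kadison's theorem and locality}

The sequences that occur as diagonals of orthogonal projections were identified by Kadison \cite{k1,k2}.

\begin{thm}[Kadison]\label{kad}
For a sequence $d=\{d_i\}_{i\in I}$ in $[0,1]$ put
\[
a=\sum_{d_i<1/2}d_i,\qquad b=\sum_{d_i\ge 1/2}(1-d_i).
\]
Then $d$ is the diagonal of a projection on $\ell^2(I)$ precisely when
\begin{equation}\label{K}
a+b=\infty,\qquad\text{or}\qquad a+b<\infty\ \text{ and }\ a-b\in\Z.
\end{equation}
\end{thm}

The necessity of \eqref{K} is known as the Pythagorean Theorem, and its sufficiency as Carpenter's Theorem. Bownik and Jasper \cite{bj} proved the latter constructively and showed that the projection can be taken real. Another proof is due to Argerami \cite{ar}, and Kaftal and Loreaux \cite{kl} identified $a-b$ as an essential codimension. Later work has made the projection depend measurably on $d$ \cite{bs}, or has replaced it by other self-adjoint operators \cite{mt,bj2,bj3}.

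These results do not prescribe where the nonzero entries of the matrix may lie. The closest work in that direction concerns the spectral tetris construction of sparse frames \cite{cfmwz,chkk,chkwz} and the related algorithm in \cite[Section 4]{bj}. That algorithm yields a row-finite projection when $a+b=\infty$. However, it rearranges the sequence, so it does not respect a geometry given on $I$ in advance.

Our aim is to prove Carpenter's Theorem, together with a converse, in the presence of such a geometry. Let $(I,\rho)$ be a metric space, where $\rho$ may take the value $\infty$. An operator $T$ on $\ell^2(I)$ has \emph{propagation at most $r$} if its entries $T_{xy}=\langle Te_y,e_x\rangle$ vanish whenever $\rho(x,y)>r$. Any symmetric pattern of off-diagonal zeros is the case $r=1$ for the path metric of a graph. For $I=\N$ we speak of \emph{bandwidth at most $r$}. The following notion takes the place of \eqref{K}.

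\begin{defn}\label{plan}
A \emph{plan} for $d$ consists of a set $Q\subset I$ and a function $f:Q\times(I\setminus Q)\to[0,1]$ such that
\[
\sum_y f(x,y)=1-d_x\quad(x\in Q),\qquad \sum_x f(x,y)=d_y\quad(y\notin Q),
\]
and $d_x\ge d_y$ whenever $f(x,y)>0$. The plan has \emph{reach $r$} if, in addition, $\rho(x,y)\le r$ whenever $f(x,y)>0$.
\end{defn}

Thus $d$ arises from the indicator function of $Q$ by shipping the amount $f(x,y)$ from $x$ to $y$. Our main result is the following.

\begin{thm}\label{main}
Let $(I,\rho)$ be a metric space, let $d=\{d_i\}_{i\in I}$ be a sequence in $[0,1]$, and let $r>0$.
\begin{enumerate}
\item[(i)] If $d$ has a plan of reach $r$, then $d$ is the diagonal of a real projection of propagation at most $4r$. The constant $4$ cannot be lowered, even if complex entries are allowed.
\item[(ii)] If $d$ is the diagonal of a real or complex projection of propagation at most $r$, then $d$ has a plan of reach $Cr$. Here $C$ is an absolute constant, and one can take $C=2500$.
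\end{enumerate}
In particular, $d$ is the diagonal of a projection of finite propagation if and only if it has a plan of finite reach.
\end{thm}

No assumption is made on the size of balls in $I$. Condition \eqref{K} implies the existence of a plan (Corollary \ref{global}), so the real Carpenter's Theorem of \cite{bj} is the case of (i) in which $I$ has diameter at most $r$. The inequality $d_x\ge d_y$ cannot be omitted from Definition \ref{plan}. Without it the sequence $(\frac12,0,1,0,1,\ldots,0,1,\frac12)$ would have a plan of reach $1$, with $Q$ the set of even positions. Yet every projection with this diagonal has a nonzero entry joining the two endpoints.

For $I=\N$ there is a more explicit criterion. Call a finite nonempty interval $W\subset\N$ \emph{admissible} if, with $s=\sum_{i<\min W}d_i$,
\begin{equation}\label{adm}
\bigg[s-\sum_{i\in J}(1-d_i),\ s+\sum_{i\in W\setminus J}d_i\bigg]\cap\Z\ne\emptyset
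\qquad\text{for every }J\subset W.
\end{equation}

\begin{thm}\label{band}
Let $d=\{d_i\}_{i\in\N}$ be a sequence in $[0,1]$.
\begin{enumerate}
\item[(i)] Let $W_1,W_2,\ldots$ be a partition of $\N$ into consecutive finite intervals. Then $d$ is the diagonal of a projection that is block tridiagonal with respect to this partition if and only if every $W_k$ is admissible. The projection can then be taken real.
\item[(ii)] Let $w\in\N$. If $d$ is the diagonal of a projection of bandwidth at most $w$, then all intervals with $w$ elements are admissible. If all these intervals are admissible, then $d$ is the diagonal of a real projection of bandwidth at most $2w-1$. The bound $2w-1$ is optimal for every $w$.
\end{enumerate}
\end{thm}

Section 2 collects auxiliary results, chiefly a lemma for completing partial plans. In Section 3 we prove Theorem \ref{main}(i) and characterize the diagonals of row-finite projections. Section 4 is devoted to Theorem \ref{main}(ii), and Section 5 to Theorem \ref{band}. Section 6 lists what remains open. The only results on diagonals that we use are the necessity of \eqref{K} and the finite Schur--Horn theorem.

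\section{Preliminary lemmas}

A plan or a projection links each point to at most countably many others, so it splits $I$ into countable sets with no links between them. We therefore assume from now on that $I$ is countable. We write $\one_S$ for the projection onto $\ell^2(S)$, $P^\perp=\mathbf I-P$, and $d(S)=\sum_{i\in S}d_i$.

Let $I_0=\{i:d_i<1/2\}$ and $I_1=I\setminus I_0$. A \emph{partial plan} is a function $f\ge0$ on $I_1\times I_0$ with $\sum_yf(x,y)\le 1-d_x$ and $\sum_xf(x,y)\le d_y$. Its reach is defined as before. For $S\subset I$ put
\[
a_f(S)=\sum_{y\in S\cap I_0}\Big(d_y-\sum_xf(x,y)\Big),\qquad
b_f(S)=\sum_{x\in S\cap I_1}\Big(1-d_x-\sum_yf(x,y)\Big).
\]
Let $\mu_f=a_f+b_f$, and let $\kappa_f(S)=a_f(S)-b_f(S)$ when $\mu_f(S)<\infty$. We drop the subscript when $f=0$. We call $\mu(S)=\sum_{i\in S}\min\{d_i,1-d_i\}$ the \emph{mass} of $S$.

\begin{lem}\label{complete}
Let $f$ be a partial plan of reach $r$. Suppose that $I$ is partitioned into sets of finite mass, called cells, and that the cells are arranged in disjoint finite or infinite sequences, called chains. Assume that:
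\begin{enumerate}
\item[(a)] cells have diameter at most $D$, and the union of two consecutive cells has diameter at most $2D$;
\item[(b)] $\mu_f(Z)\ge5$ for every cell $Z$ in a chain with more than one cell;
\item[(c)] $\kappa_f(U)\in\Z$ whenever $U$ is the union of a finite chain.
\end{enumerate}
Then $d$ has a plan of reach $r+2D$.
\end{lem}

\begin{proof}
Points with $d_i\in\{0,1\}$ play no role. We put those with $d_i=1$ in $Q$ and disregard both kinds. Since a cell $Z$ has finite mass, its remaining points can be labeled $z_j$ by consecutive integers so that $d_{z_j}$ is nonincreasing in $j$, and $z_j\in I_1$ exactly when $j\le0$. Call an integer $n$ a \emph{cut} if $n=0$, or if $n$ or $n+1$ is a label. For a cut $n$ define
\[
\alpha_n=\sum_{j>n}d_{z_j},\qquad \beta_n=\sum_{j\le n}(1-d_{z_j}).
\]
Then $\alpha_n-\beta_n=\kappa(Z)-n$ and $\alpha_n+\beta_n\ge\mu(Z)$. If $p$ is a cut, $0\le u\le\alpha_p$ and $0\le v\le\beta_p$, then
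\begin{equation}\label{hull}
\kappa(Z)-u+v=p+(\alpha_p-u)-(\beta_p-v)\quad\text{lies in the convex hull of the cuts.}
\end{equation}
Indeed, $\alpha_p$ is at most the number of labels $j>p$, and $\beta_p$ is at most the number of labels $j\le p$.

We first decide how much is shipped between cells. Each amount $f(x,y)$ is kept as a shipment from the cell of $x$ to the cell of $y$. Let $u_0\le\alpha_0$ and $v_0\le\beta_0$ be the resulting totals into and out of $Z$, so that $\kappa_f(Z)=\kappa(Z)-u_0+v_0$.

If $Z$ is alone in its chain, put $p=0$. Otherwise let $p$ be an integer nearest to $\kappa_f(Z)$, which is a cut by \eqref{hull}. The numbers $\alpha_p-u_0$ and $\beta_p-v_0$ then differ by at most $1/2$, and their sum is at least $5$. Hence both exceed $2$. In particular $z_p$ exists, and we put $\tau(Z)=d_{z_p}$.

Given a chain $Z_1,Z_2,\ldots$, let $\sigma_k=\kappa_f(Z_1\cup\dots\cup Z_k)$. We add one shipment, called a \emph{link}, between each two consecutive cells. If $\tau(Z_{k+1})\ge\tau(Z_k)$, we ship the fractional part of $\sigma_k$ from $Z_{k+1}$ to $Z_k$. Otherwise we ship the fractional part of $-\sigma_k$ from $Z_k$ to $Z_{k+1}$. The net amount that a cell $Z$ receives through its links is congruent to $\kappa_f(Z)$ modulo $\Z$. For the last cell of a finite chain this uses (c).

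Let $u$ and $v$ be the totals into and out of $Z$, links included. Then $u\le\alpha_p$ and $v\le\beta_p$, and $n=\kappa(Z)-u+v$ is an integer. By \eqref{hull} it is a cut. We have $\alpha_n-u=\beta_n-v$. This number is nonnegative, because $\beta_n\ge\beta_p$ if $n\ge p$, and $\alpha_n\ge\alpha_p$ if $n\le p$. We ship it from $Z$ to itself, and we put the points $z_j$, $j\le n$, in $Q$.

It remains to distribute the shipments among points. In the \emph{supply interval} $[0,\beta_n)$ of $Z$ assign $[\beta_{j-1},\beta_j)$ to $z_j$, $j\le n$. In the \emph{demand interval} $[0,\alpha_n)$ assign $[\alpha_j,\alpha_{j-1})$ to $z_j$, $j>n$. Lay the outgoing shipments side by side along the supply interval: first those coming from $f$, then the links, and last the internal one. Do the same with the incoming shipments along the demand interval. Each shipment now defines a translation from part of a supply interval onto part of a demand interval. Let $f'(x,y)$ be the measure of the part of the interval of $x$ that is carried into the interval of $y$.

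Then $f'$ has the required row and column sums, and it has reach $r+2D$. A shipment coming from $f$ starts within $[0,\beta_0)$ of one cell and ends within $[0,\alpha_0)$ of one cell, so it goes from $I_1$ to $I_0$. A link from $Z$ to $Z'$ starts at points with $d_x\ge\tau(Z)$ and ends at points with $d_y\le\tau(Z')\le\tau(Z)$. An internal shipment goes from labels $j\le n$ to labels $j>n$. In all cases $d_x\ge d_y$.
\end{proof}

A plan is \emph{locally finite} if each point belongs to only finitely many pairs with $f(x,y)>0$.

\begin{cor}\label{global}
If $d$ satisfies \eqref{K}, then $d$ has a plan. The plan can be taken locally finite if $a+b=\infty$, or if the sets
\begin{equation}\label{sets}
\{i:0<d_i<1/2\}\qquad\text{and}\qquad\{i:1/2\le d_i<1\}
\end{equation}
are both finite or both infinite.
\end{cor}

\begin{proof}
Apply Lemma \ref{complete} with $f=0$ and with all distances at most $1$. If $a+b=\infty$, split $I$ into an infinite chain of finite cells of mass at least $5$. The resulting plan is locally finite.

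If $a+b<\infty$, use the single cell $I$. The only shipment is the identity map of $[0,\beta_n)$ onto $[0,\alpha_n)$. If both sets in \eqref{sets} are finite, local finiteness is clear. If both are infinite, then the two partitions of this interval accumulate only at $0$, and each of their members stays away from $0$. So each member of one partition meets only finitely many members of the other.
\end{proof}

The \emph{graph} of a plan has vertex set $I$ and an edge $xy$ whenever $f(x,y)>0$. The next proof uses the random cycle canceling familiar from dependent rounding \cite{gkps}.

\begin{lem}\label{forest}
For every plan $(Q,f)$ there is a plan $(Q,f')$ whose graph is a forest contained in the graph of $(Q,f)$.
\end{lem}

\begin{proof}
Enumerate the cycles of the graph, all of which have even length. Let $f_0=f$. If $f_{n-1}$ vanishes on some edge of the $n$th cycle, put $f_n=f_{n-1}$. Otherwise let $s$ and $t$ be the minima of $f_{n-1}$ on the even and on the odd edges of this cycle. With probability $t/(s+t)$ subtract $s$ on the even edges and add $s$ on the odd ones. With the remaining probability subtract $t$ on the odd edges and add $t$ on the even ones. Call the result $f_n$.

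This preserves row and column sums, keeps zeros at zero, and leaves a zero on the $n$th cycle. Each $f_n(x,y)$ is a martingale in $[0,1]$. It converges almost surely to a limit $f'(x,y)$ with expectation $f(x,y)$, and the graph of $f'$ has no cycles. By Fatou's lemma each row or column sum of $f'$ is at most the corresponding sum of $f$. Its expectation equals that sum. Hence, almost surely, all these sums agree.
\end{proof}

For finite graphs the following lemma is due to Sekanina \cite{se}.

\begin{lem}\label{order}
The vertices of a countable connected graph can be partitioned into sequences whose consecutive terms are at graph distance at most $3$. If the graph is finite, one sequence suffices. If it is infinite, all the sequences can be taken infinite.
\end{lem}

\begin{proof}
A finite rooted tree has an enumeration with steps of length at most $3$ that starts at the root and ends at the root or at one of its children. To see this by induction, list the root and then the reversed enumerations of the subtrees at its children. The same recipe enumerates a tree whose root has infinitely many children, provided that their subtrees are finite.

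Now take a rooted spanning tree of an infinite graph. Call a vertex \emph{big} if it has infinitely many descendants. For a big vertex $v$, let $S_v$ consist of $v$ and the subtrees at those children of $v$ which are not big. These sets partition the vertices, and each can be enumerated as above. If $S_v$ is finite, then $v$ has a big child, and we select one as its successor. Concatenating the enumerations along maximal sequences of successors gives the required infinite sequences.
\end{proof}

Finally, for a projection $P$ with diagonal $d$ and a finite set $F\subset I$, define
\[
M(F)=\big(\ell^2(F)+P\ell^2(F)\big)\ominus\ell^2(F)=\one_{I\setminus F}P\ell^2(F).
\]

\begin{lem}\label{M}
Let $F,F'\subset I$ be finite.
\begin{enumerate}
\item[(a)] The space $\ell^2(F)\oplus M(F)$ is invariant under $P$. In particular, if $M(F)=\ell^2(S)$ for a possibly empty set $S$, then $d(F\cup S)\in\Z$.
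\item[(b)] If $F\subset F'$, then $M(F)\subset\ell^2(F'\setminus F)\oplus M(F')$.
\item[(c)] If $F\cap F'=\emptyset$ and $\one_FP\one_{F'}=0$, then $M(F)\perp M(F')$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $\ell^2(F)+P\ell^2(F)$ is invariant since $P^2=P$, and the trace of $P$ on it is an integer. This space increases with $F$, which gives (b). Under the hypothesis of (c), the spaces associated with $F$ and $F'$ are orthogonal.
\end{proof}

\section{The local Carpenter's Theorem}

In this section we prove Theorem \ref{main}(i). Once the plan is a forest, the projection is a sum of rank one projections conjugated by a direct sum of reflections. The reflections come from the next lemma. It replaces a succession of the plane rotations used in \cite{bj}, and it handles infinitely many coordinates at once.

\begin{lem}\label{star}
Let $J$ be a nonempty countable set with $0\notin J$. Let $X$ be a bounded diagonal operator on $\ell^2(\{0\}\cup J)$ with real entries $\lambda_i$. Suppose that $f_j>0$, $F=\sum_{j\in J}f_j<\infty$, and
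\[
\lambda_j-f_j\ge\lambda_0+F\qquad\text{for all }j\in J.
\]
Then there is a real reflection $U$ such that $UXU$ has diagonal entry $\lambda_0+F$ at $0$ and $\lambda_j-f_j$ at each $j\in J$.
\end{lem}

\begin{proof}
For $\lambda_0<t\le\lambda_0+F/2$ we have $\lambda_j-t\ge F/2$. Hence the function
\[
\varphi(t)=\frac{F}{t-\lambda_0}+\sum_{j\in J}\frac{f_j}{\lambda_j-t}
\]
is continuous on this interval, and $\varphi(\lambda_0+F/2)\le4$. Since $\varphi(t)\to\infty$ as $t\downarrow\lambda_0$, we can choose $t$ with $\varphi(t)=4$. Define a real unit vector $w$ by
\[
w_0^2=\frac{F}{4(t-\lambda_0)},\qquad w_j^2=\frac{f_j}{4(\lambda_j-t)}.
\]
Then $\langle (X-t)w,w\rangle=0$. For $U=\mathbf I-2\langle\cdot,w\rangle w$ we obtain
\[
\langle XUe_i,Ue_i\rangle=\lambda_i-4w_i^2(\lambda_i-t),
\]
which is the required diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Lemma \ref{forest} we may assume that the graph of the plan is a forest. Choose a root in each component. Let $t_i$ be the value of $f$ on the edge joining $i$ to its parent, with $t_i=0$ if $i$ is a root. For $x\in Q$ define
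\[
v_x=\sqrt{d_x+t_x}\,e_x+\sum_{y\text{ child of }x}\sqrt{t_y}\,e_y.
\]
These are unit vectors with disjoint supports. The projection $P_0$ onto their closed span has diagonal entries $d_x+t_x$ for $x\in Q$ and $t_y$ for $y\notin Q$.

For $y\notin Q$ let $S_y$ consist of $y$ and its children. The sets $S_y$ are disjoint. No two points of $S_y$ lie in the support of the same vector $v_x$, so the compression of $P_0$ to $\ell^2(S_y)$ is diagonal. Moreover,
\[
t_y+\sum_{x\text{ child of }y}t_x=d_y,
\]
and $d_y\le d_x=(d_x+t_x)-t_x$ for every child $x$ of $y$. By Lemma \ref{star}, a reflection $U_y$ of $\ell^2(S_y)$ turns the diagonal of this compression into $\{d_i\}_{i\in S_y}$. If $y$ has no children, we take $U_y=\mathbf I$.

Let $U$ be the direct sum of the operators $U_y$ and the identity on the remaining coordinates. These coordinates are the roots in $Q$, where $P_0$ already has the right diagonal. Thus $P=UP_0U$ is a real projection with diagonal $d$. Its range has the orthonormal basis $\{Uv_x\}_{x\in Q}$, and $Uv_x$ is supported within two edges of $x$. Consequently $P_{ij}=0$ unless $i$ and $j$ are at most four edges apart, so $P$ has propagation at most $4r$.

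Optimality is shown in Example \ref{spider}.
\end{proof}

\begin{ex}\label{spider}
Let $I$ be the tree with ten vertices made of three paths $m,y_j,x_j,z_j$, $j=1,2,3$, which share only $m$. Give it the path metric, and let
\[
d_m=d_{y_j}=\tfrac25,\qquad d_{x_j}=\tfrac35,\qquad d_{z_j}=\tfrac15.
\]
Taking $Q=\{m,x_1,x_2,x_3\}$ and $f=1/5$ on every edge gives a plan of reach $1$. Suppose that a complex projection $P$ of propagation at most $3$ has diagonal $d$. Note that $d$ has a nonintegral sum over each of the sets $\{z_j\}$, $\{x_j,z_j\}$ and $\{y_j,x_j,z_j\}$.

By Lemma \ref{M}, the three spaces $M(\{x_j,z_j\})$ are nonzero and mutually orthogonal. They lie in the four-dimensional space $\ell^2(\{m,y_1,y_2,y_3\})$. Hence two of them are lines, say those spanned by $\xi_1$ and $\xi_2$. For $j=1,2$, the space $M(\{z_j\})$ lies both in $\ell^2(\{x_j,y_j,m\})$ and in the span of $e_{x_j}$ and $\xi_j$. It is not contained in $\ell^2(\{x_j\})$, by Lemma \ref{M}(a). Therefore $\xi_j$ is supported in $\{y_j,m\}$.

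Since $\xi_1\perp\xi_2$, one of these vectors vanishes at $m$. For that $j$ we have $M(\{x_j,z_j\})=\ell^2(\{y_j\})$, which contradicts Lemma \ref{M}(a).
\end{ex}

The construction also identifies the diagonals of projections with finitely many nonzero entries in each row. As noted in Section 1, the case $a+b=\infty$ is already contained in \cite{bj}.

\begin{cor}\label{rowfinite}
Suppose that $d$ satisfies \eqref{K}. Then $d$ is the diagonal of a row-finite projection if and only if $a+b=\infty$, or the sets in \eqref{sets} are both finite or both infinite. The projection can then be taken real.
\end{cor}

\begin{proof}
In these cases Corollary \ref{global} provides a locally finite plan, for which the projection constructed above is row-finite.

In the remaining case let $P$ be any projection with diagonal $d$, and discard the coordinates with $d_i\in\{0,1\}$. Then one of $P$ and $P^\perp$ has finite trace and infinitely many nonzero diagonal entries. Its range is spanned by finitely many of its columns, so these columns cannot all have finite support.
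\end{proof}

\section{The local Pythagorean Theorem}

We turn to Theorem \ref{main}(ii). After rescaling the metric, we may fix a projection $P$ with diagonal $d$ and propagation at most $1$. Write $B(z,s)$ for the closed ball, and define
\[
H=\{z\in I:\mu(B(z,1))\ge1/4\},\qquad L_0=I_0\setminus H,\qquad L_1=I_1\setminus H.
\]
Away from $H$ the shipments will be extracted from $P$. Near $H$ there is enough mass to apply Lemma \ref{complete}.

Call $\Omega\subset H$ \emph{isolated} if $\rho(x,y)>1$ for all $x\in\Omega$ and $y\in H\setminus\Omega$. By a \emph{flow} we mean a real function $g$ on $(L_1\cup H)\times(L_0\cup H)$, extended by zero to $I\times I$, with absolutely summable rows and columns and the following two properties:
\begin{enumerate}
\item[(F1)] $\sum_yg(x,y)=1-d_x$ for $x\in L_1$, and $\sum_xg(x,y)=d_y$ for $y\in L_0$.
\item[(F2)] For every isolated set $\Omega$ of finite mass, the two sums below converge absolutely, and
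\[
\sum_{y\in\Omega}\sum_{x}g(x,y)-\sum_{x\in\Omega}\sum_{y}g(x,y)\equiv\kappa(\Omega)\pmod\Z.
\]
\end{enumerate}
We write $g^+$ and $g^-$ for the positive and negative parts of $g$.

\begin{lem}\label{signed}
There is a flow $g$, supported on pairs at distance at most $1$, such that
\begin{equation}\label{neg}
\sum_yg^-(x,y)\le1-d_x\quad(x\in L_1),\qquad\sum_xg^-(x,y)\le d_y\quad(y\in L_0).
\end{equation}
\end{lem}

\begin{proof}
Since $|P_{xy}|\le\sqrt{d_xd_y}$, for $\xi\in\ell^2(L_0)$ we have
\[
\langle P\xi,\xi\rangle\le\sum_{\substack{x,y\in L_0\\ \rho(x,y)\le1}}\frac{d_y|\xi_x|^2+d_x|\xi_y|^2}{2}\le\frac14\|\xi\|^2.
\]
Thus $\|P\one_{L_0}\|^2\le1/4$, and likewise $\|P^\perp\one_{L_1}\|^2\le1/4$. Let $E_H\le\one_H$ be the spectral projection of $\one_HP\one_H$ for $[1/2,1]$, and put $E=\one_{L_1}+E_H$. Then
\[
\|PE^\perp\|^2\le\|P\one_{L_0}\|^2+\|P(\one_H-E_H)\|^2\le\tfrac34,
\]
and in the same way $\|P^\perp E\|^2\le3/4$.

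It follows that $A=EPE$, regarded as an operator on $\ran E$, satisfies $A\ge1/4$. Define $T=A^{-1}EP$. Then
\begin{equation}\label{T}
TE=E,\qquad ET=T,\qquad TP=T,\qquad PT=P.
\end{equation}
The last identity holds because $E(PT-P)=0$ and $E$ is injective on $\ran P$. So $T$ is the idempotent with range $\ran E$ and kernel $\ker P$. Replacing $(P,E)$ by $(P^\perp,E^\perp)$ therefore replaces $T$ by $\mathbf I-T^*$.

We have $TT^*=A^{-1}E$, so $\|T\|^2\le4$. The operator $N=T-P$ satisfies $N=P^\perp NP$ and $T^*T=P+N^*N$. Hence $\|N\|^2\le3$, and
\begin{equation}\label{N}
\sum_y|N_{xy}|^2\le3(1-d_x),\qquad\sum_x|N_{xy}|^2\le3d_y.
\end{equation}

Put $g_0(x,y)=\re(T_{xy}P_{yx})$. Let $g$ be obtained from $g_0$ by setting it to zero on the diagonal and on $H\times H$. By \eqref{T}, $Te_y=e_y$ for $y\in L_1$ and $T^*e_x=0$ for $x\in L_0$. So $g$ has the required support. Its rows and columns are absolutely summable by the Cauchy--Schwarz inequality.

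For $x\in L_1$ we have $\sum_yg_0(x,y)=\re(TP)_{xx}=1$ and $g_0(x,x)=d_x$. For $y\in L_0$ we have $\sum_xg_0(x,y)=\re(PT)_{yy}=d_y$ and $g_0(y,y)=0$. This proves (F1). Moreover,
\[
g_0(x,y)=|P_{xy}|^2+\re(N_{xy}P_{yx})\ge-\tfrac14|N_{xy}|^2,
\]
so \eqref{neg} follows from \eqref{N}.

To prove (F2), let $\Omega$ be isolated and of finite mass. Put
\[
R=\one_\Omega P\one_\Omega,\qquad G=\one_{I\setminus\Omega}P\one_\Omega.
\]
Since $\one_\Omega$ commutes with $\one_HP\one_H$, the projection $E$ commutes with both $\one_\Omega$ and $R$. On $\ell^2(\Omega)$ it is the spectral projection of $R$ for $[1/2,1]$. The operator $G$ is Hilbert--Schmidt, because $\tr G^*G\le\sum_{i\in\Omega}d_i(1-d_i)<\infty$. Hence so is
\[
S=TE^\perp\one_\Omega=A^{-1}E(R+G)E^\perp=A^{-1}EGE^\perp.
\]
For $x\notin\Omega$ and $y\in\Omega$ we have $T_{xy}=S_{xy}$. Thus the first sum in (F2) converges absolutely to $\re\tr(G^*S)$. Using $S=ESE^\perp$, $E^\perp RE=0$ and $PT=P$, we compute
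\[
\tr(G^*S)=\tr\big(E^\perp(G^*+R)S\big)=\tr\big(E^\perp\one_\Omega PTE^\perp\one_\Omega\big)=\tr(RE^\perp).
\]
Passing to $(P^\perp,E^\perp)$ transposes $g_0$ off the diagonal. The same computation therefore shows that the second sum in (F2) converges absolutely to $\tr((\one_\Omega-R)E)$.

Since $R-R^2=G^*G$ is trace class, $\ell^2(\Omega)$ has an orthonormal basis of eigenvectors of $R$. Let $\lambda_k$ be the eigenvalues. The left side of (F2) equals
\begin{equation}\label{eig}
\sum_{\lambda_k<1/2}\lambda_k-\sum_{\lambda_k\ge1/2}(1-\lambda_k).
\end{equation}
Now consider the projection
\[
\begin{bmatrix}R&(R-R^2)^{1/2}\\(R-R^2)^{1/2}&\one_\Omega-R\end{bmatrix}
\quad\text{on }\ell^2(\Omega)\oplus\ell^2(\Omega).
\]
Use the standard basis in the first summand and the eigenvectors in the second. The diagonal then consists of the numbers $d_i$, $i\in\Omega$, and $1-\lambda_k$. By the necessity of \eqref{K}, the number \eqref{eig} is congruent to $\kappa(\Omega)$ modulo $\Z$.
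\end{proof}

The bound \eqref{neg} allows us to cancel the negative shipments against positive ones.

\begin{lem}\label{positive}
There is a flow $h\ge0$ supported on pairs at distance at most $3$.
\end{lem}

\begin{proof}
Let $g$ be as in Lemma \ref{signed}. For $x\in L_1$ put
\[
\nu_x=\frac{\sum_{y'}g^-(x,y')}{\sum_{y'}g^+(x,y')},\qquad
\pi_x(y)=\frac{g^+(x,y)}{\sum_{y'}g^+(x,y')}.
\]
For $y\in L_0$ define $\nu_y$ and $\pi_y(x)$ in the same way from the column $g(\cdot,y)$. If a denominator vanishes, then so does the whole row or column, and we interpret the quotients as zero. For $z\in H$ let $\nu_z=0$, and let $\pi_z$ be the unit mass at $z$. By (F1) and \eqref{neg}, every $\nu_i$ is at most $1/2$. Define
\[
h(x,y)=(1-\nu_x-\nu_y)\,g^+(x,y)+\sum_{x',y'}\pi_{y'}(x)\,g^-(x',y')\,\pi_{x'}(y).
\]
This function is nonnegative. It is supported on pairs in $(L_1\cup H)\times(L_0\cup H)$ at distance at most $3$.

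Sum over $y$. The terms with $y'\in L_0$ contribute $\sum_{y'}\nu_{y'}g^+(x,y')$, which cancels the terms containing $-\nu_y$. The terms with $y'\in H$ contribute $\sum_{x'}g^-(x',x)$ if $x\in H$, and nothing if $x\in L_1$. Together with the analogous computation for columns, this gives, for $x\in L_1\cup H$ and $y\in L_0\cup H$,
\begin{align*}
\sum_yh(x,y)&=(1-\nu_x)\sum_yg^+(x,y)+\sum_{x'}g^-(x',x),\\
\sum_xh(x,y)&=(1-\nu_y)\sum_xg^+(x,y)+\sum_{y'}g^-(y,y').
\end{align*}
For $x\in L_1$ and $y\in L_0$ these are the corresponding sums of $g$, which proves (F1). At a point of $H$, the column sum minus the row sum is the same for $h$ as for $g$. So is the column sum plus the row sum, if $g$ is replaced by $|g|$. This proves (F2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $h$ be as in Lemma \ref{positive}. Choose a maximal set $X\subset H$ whose points are at mutual distances greater than $2$. The balls $B(z,1)$, $z\in X$, are disjoint, and
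\[
K=H\cup\bigcup_{z\in X}B(z,1)\subset\bigcup_{z\in X}B(z,2).
\]
Let $f$ be the restriction of $h$ to the pairs with both points outside $K$. It is a partial plan of reach $3$. By (F1), $\mu_f$ vanishes outside $V=\bigcup_{z\in X}B(z,5)$. Partition $V$ into sets $V_z$, $z\in X$, such that
\[
B(z,1)\subset V_z\subset B(z,5),\qquad V_z\cap K\subset B(z,2).
\]
Then $\mu_f(V_z)\ge\mu(B(z,1))\ge1/4$. Make $X$ into a graph by joining points at distance at most $10$.

\textbf{Step 1: Integrality.} Let $U$ be the union of the sets $V_z$ over a component of this graph, and suppose that $\mu(U)<\infty$. We claim that $\kappa_f(U)\in\Z$.

The set $\Omega=U\cap H$ is isolated. Every pair in the support of $h-f$ has one point in $K$. Since $2+3+5=10$, such a pair lies entirely in $U$ or entirely outside $U$. Hence the total amount of $h-f$ entering the points of $U$ equals the total amount leaving them. Both totals are finite by (F1) and (F2).

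By (F1), the net amount of $h-f$ entering the points of $U\setminus\Omega$ is $\kappa_f(U\setminus\Omega)$. By (F2), the net amount entering the points of $\Omega$ is congruent to $\kappa(\Omega)=\kappa_f(\Omega)$ modulo $\Z$. These two amounts add up to zero, which proves the claim.

\textbf{Step 2: Sets of infinite mass.} If $a(V_z)=\infty$, redistribute the shipments of $f$ ending in $V_z$ among the points of $V_z\cap I_0$ so that each such point $y$ receives at most $d_y/2$. To do this, lay the shipments consecutively along a half-line divided into intervals of lengths $d_y/2$. If $b(V_z)=\infty$, treat the shipments starting in $V_z$ in the same way.

We keep the name $f$ for the new partial plan, which has reach $23$. Nothing has changed in $a_f$ and $b_f$ outside the sets $V_z$ of infinite mass. Each of those sets now has $\mu_f(V_z)=\infty$, and we split it into infinitely many finite sets with $\mu_f\ge1/4$. These finite sets, together with the sets $V_z$ of finite mass, will be called \emph{pieces}. A piece contained in $V_z$ has \emph{center} $z$.

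\textbf{Step 3: Cells.} Join two pieces if their centers are at distance at most $10$, and apply Lemma \ref{order} to each component of the resulting graph. We obtain sequences of pieces in which consecutive centers are at distance at most $30$. A finite sequence exhausts a component, so its union $U$ satisfies $\kappa_f(U)\in\Z$ by Step 1.

Turn each sequence into a chain of cells as follows. A sequence with fewer than $20$ pieces becomes a single cell. Any other sequence is cut into runs of $20$ pieces, except that the last run of a finite sequence has between $20$ and $39$ pieces. Each point outside $V$ is made a cell that forms a chain by itself.

Conditions (b) and (c) of Lemma \ref{complete} hold. Condition (a) holds with $D=38\cdot30+10=1150$. Therefore $d$ has a plan of reach $23+2D\le2500$.
\end{proof}

\section{Banded projections}

Here we prove Theorem \ref{band}. Recall the Schur--Horn theorem \cite{schur,horn}. The diagonal of a Hermitian matrix is majorized by its eigenvalues, that is, the sum of its $j$ largest entries is at most the sum of the $j$ largest eigenvalues for every $j$, and the totals agree. Conversely, every real vector majorized by $\lambda$ is the diagonal of a real symmetric matrix with eigenvalues $\lambda$.

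The construction below has two layers of blocks. It is akin to the shallow circuits used in \cite{lmgpk} to generate fermionic Gaussian states with a banded covariance matrix.

\begin{proof}[Proof of Theorem \ref{band}(i)]
Put $s_k=d(W_1\cup\dots\cup W_k)$ and $s_0=0$.

\textbf{Necessity.} Let $P$ be block tridiagonal with diagonal $d$. Fix $k$, and let $F=W_1\cup\dots\cup W_{k-1}$. Then $M(F)\subset\ell^2(W_k)$. By Lemma \ref{M}(a), $M(F)$ is invariant under the compression $R$ of $P$ to $\ell^2(W_k)$, and
\[
s_{k-1}+\tr(R|_{M(F)})\in\Z.
\]
Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $R$, which lie in $[0,1]$. For $J\subset W_k$, Schur's inequalities give
\[
\sum_{l\le|J|}(1-\lambda_l)\le\sum_{i\in J}(1-d_i),\qquad\sum_{l>|J|}\lambda_l\le\sum_{i\in W_k\setminus J}d_i.
\]
The trace of $R|_{M(F)}$ is a sum of some of the $\lambda_l$. Modulo $\Z$, it is therefore a partial sum of the second series minus a partial sum of the first. This proves \eqref{adm}.

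\textbf{Sufficiency.} Let $t_k$ and $u_k$ be the fractional parts of $-s_{k-1}$ and $s_k$. Fix $k$ and omit it from the notation, writing $s=s_{k-1}$. Then $d(W)=p+t+u$ for an integer $p\ge-1$. If $p=-1$, then $0\le d(W)<t$. In that case $[s,s+d(W)]$ contains no integer, contrary to \eqref{adm} with $J=\emptyset$. Thus $p\ge0$.

Form the list consisting of $p$ ones and those of $t,u$ that are nonzero. We claim that it has at most $|W|$ terms and that, padded with zeros, it majorizes $\{d_i\}_{i\in W}$. This is clear if $t=0$ or $u=0$. Otherwise $p<|W|$. Let $J$ index $p+1$ largest entries of $d$ on $W$, and put $\alpha=d(W\setminus J)$. Then
\[
\sum_{i\in J}(1-d_i)=1-t-u+\alpha.
\]
The integers on either side of $s$ are $s+t$ and $s+t-1$, so \eqref{adm} says that $\alpha\ge t$ or $\alpha\ge u$. Hence $|W|\ge p+2$ and $d(J)\le p+\max\{t,u\}$. The other majorization inequalities are trivial, and the claim follows.

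Place the padded list for $W_k$ at the points of $W_k$. For each $k$, either $u_k=t_{k+1}=0$ or $u_k+t_{k+1}=1$. In the latter case, take a real rank one projection with diagonal $(u_k,t_{k+1})$ on the two corresponding points. The direct sum of these projections and the remaining zeros and ones is a block tridiagonal projection. Its diagonal blocks are diagonal matrices.

By Horn's theorem, conjugation by a direct sum of orthogonal matrices on the spaces $\ell^2(W_k)$ changes the diagonal into $d$. The result is still block tridiagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{band}(ii)]
Any interval $W$ with $w$ elements belongs to a partition of $\N$ in which all later intervals have $w$ elements and at most one interval precedes $W$. A matrix of bandwidth at most $w$ is block tridiagonal for this partition. Conversely, a block tridiagonal matrix with $w\times w$ blocks has bandwidth at most $2w-1$. So the first two assertions follow from (i).

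For $w=1$, the constant sequence $1/2$ shows optimality. Let $w\ge2$, and put $j_k=\min\{\lceil k/2\rceil,w-1\}$. Define integers $1=p_1<p_2<\dots$ by
\[
p_{2k}-p_{2k-1}=w-j_k,\qquad p_{2k+1}-p_{2k}=j_k.
\]
Then $p_{i+2}-p_i\le w$ and $p_{i+4}-p_i\ge2w-1$ for all $i$. Moreover, $p_{i+3}-p_i=2w-1$ for $i=1$ and for all large even $i$.

Let $d_{p_1}=1/4$ and $d_{p_i}=1/2$ for $i\ge2$, and let all other entries be zero. The interval $\{1,\dots,w\}$ is admissible since $s=0$. Every other interval with $w$ elements contains two entries equal to $1/2$. It is admissible because the interval in \eqref{adm} then has length at least $1$.

Suppose that $d$ is the diagonal of a projection of bandwidth at most $2w-2$. Delete the zero rows and columns, and relabel $p_i$ as $i$. We obtain a projection $P$ of bandwidth at most $3$ whose diagonal has no integral nonempty initial sum. The entries $c_i=P_{i,i+3}$ vanish for $i=1$ and for all large even $i$. Also $c_ic_{i+3}=(P^2)_{i,i+6}=0$ for every $i$.

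If $c_i=0$, then $M(\{1,\dots,i\})\subset\ell^2(\{i+1,i+2\})$. By Lemma \ref{M}(a), this space is a line spanned by a vector $\xi_i$ that is not a multiple of $e_{i+1}$. If also $c_{i+1}=0$, then $\xi_i$ is a combination of $e_{i+1}$ and $\xi_{i+1}$ by Lemma \ref{M}(b). This forces $\xi_{i+1}$ to be a multiple of $e_{i+2}$, which is impossible.

Thus $c_i$ and $c_{i+1}$ are never both zero. Nor are they both nonzero, for then $c_{i+3}=c_{i+4}=0$. Since $c_1=0$, we conclude that $c_i\ne0$ for all even $i$, a contradiction.
\end{proof}

\section{Two problems}

The constants $4$ and $2w-1$ in our constructions are optimal. We make no such claim for the constant in the converse direction, and the value $2500$ reflects generous estimates in Section 4.

\begin{problem}
Find the least constant $C$ for which Theorem \ref{main}(ii) holds in all metric spaces.
\end{problem}

Our results concern matrices whose entries vanish exactly at large distances. Norm limits of such matrices have more diagonals. For instance, $\{2^{-i}\}_{i\in\N}$ is the diagonal of a rank one projection, which is a norm limit of banded matrices. By Corollary \ref{rowfinite} it is not the diagonal of any banded projection.

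\begin{problem}
Let $I$ be a metric space of bounded geometry. Characterize the diagonals of the projections in its uniform Roe algebra, that is, in the norm closure of the operators of finite propagation on $\ell^2(I)$.
\end{problem}

\end{document}
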